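# Rough penetrable interfaces: the exact range of well-posedness, and inverse uniqueness without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study acoustic scattering by an unbounded graph interface between two lossless media, with wave numbers $k_\pm$ and transmission coefficient $\mu$. The problem is well posed for every interface if and only if $k_+\ne k_-$ and $\mu$ lies in the closed interval with endpoints $1$ and $k_+^2/k_-^2$. Inside this range the interface may be any bounded measurable graph, in any dimension. Outside it, uniqueness fails for a sinusoid. We also prove that fixed-frequency data from arbitrarily small source and receiver patches determine $\mu$, $k_-$ and the interface, assuming only that the upper region is open. In dimensions two and three this needs no sign condition on the parameters, at almost every frequency.

## 1. Setting and results

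### 1.1 The problem

Write $x=(x',t)\in\mathbb R^{n-1}\times\mathbb R$, $n\ge2$. Let $f$ be a bounded measurable real function on $\mathbb R^{n-1}$, and put $D^+=\{t>f(x')\}$, $D^-=\mathbb R^n\setminus D^+$. Given $\mu,k_\pm>0$, set $a_+=1$, $a_-=\mu$ and
$$Lu=-\operatorname{div}(a\nabla u)-bu,\qquad (a,b)=(a_\pm,a_\pm k_\pm^2)\ \text{ in }D^\pm .$$
Pairings $\langle\cdot,\cdot\rangle$ are bilinear, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\Phi_k$ is the outgoing fundamental solution of $-\Delta-k^2$.

**Finite-energy formulation** (as in [CM]). Fix $H>\sup|f|$, and let $S=\{|t|<H\}$ and $X=H^1(S)$. Denote by $u^\pm$ the traces on $t=\pm H$, and by a hat the unitary Fourier transform in $x'$. Let $\beta_\pm(\xi)=(k_\pm^2-|\xi|^2)^{1/2}$, with nonnegative real and imaginary parts, and let $T_\pm$ be the Fourier multiplier $i\beta_\pm$. Define $A:X\to X'$ by the bounded symmetric form
$$\langle Au,v\rangle=\mathcal A(u,v)=\int_S(a\nabla u\cdot\nabla v-buv)-\sum_\pm a_\pm\langle T_\pm u^\pm,v^\pm\rangle .$$
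For $g\in L^2(S)$, the equation $Au=g$ says that the outgoing extension
$$\hat u(\xi,t)=e^{i\beta_\pm(\xi)(|t|-H)}\hat u^\pm(\xi),\qquad \pm t>H, \tag{1}$$
solves $Lu=g$ in $\mathbb R^n$.

**Classical formulation** ([NAC], [WY]). Let $n=2$ and $f\in BC^{1,\alpha}(\mathbb R)$, $0<\alpha<1$. Let $\Gamma$ be the graph, $\nu$ its downward normal, and $[\cdot]$ the upper limit minus the lower limit. The *transmission scattering problem* (TSP) has data $g_1\in BC^{1,\alpha}(\Gamma)$, $g_2\in BC^{0,\alpha}(\Gamma)$. It asks for $u$ with
$$Lu=0\ \text{ off }\Gamma,\qquad [u]=g_1,\qquad [a\partial_\nu u]=g_2 .$$
Here $u$ and $\nabla u$ must be continuous up to each side of $\Gamma$ and bounded on horizontal strips, and $u$ grows at most polynomially in $t$. Moreover, for some $h$ and bounded $\varphi_\pm$,
$$u(x)=\pm2\int_{y_2=\pm h}\partial_{y_2}\Phi_{k_\pm}(x,y)\varphi_\pm(y)\,ds(y),\qquad \pm t>h. \tag{2}$$
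Condition (2) then holds with $h=H$ and $\varphi_\pm=u^\pm$ ([CZ1]; [WY, Lemma 2.4]). Its kernel is integrable in $y_1$ and its Fourier multiplier is the one in (1).

**Non-decaying data.** For $n=2$ fix a real $\phi\in C_c^\infty(-1,1)$ such that the functions $\phi_j=\phi(x_1-j)$ satisfy $\sum_{j\in\mathbb Z}\phi_j^2=1$. Let $X_c$ consist of the elements of $X$ with bounded support. Let $X_\infty$ and $X_1$ be the spaces with norms $\sup_j\|\phi_ju\|_X$ and $\sum_j\|\phi_ju\|_X$. Let $Y_\infty$ be the space of linear functionals $F$ on $X_c$ with $\sup_j\|\phi_jF\|_{X'}<\infty$. We show in §3 that $\mathcal A$ extends to $X_\infty\times X_1$.

### 1.2 Previous results

The best results I know for a lossless, non-periodic interface with general $\mu$ are those of Wu and Yang [WY]. They assume $n=2$ and
$$(\mu-1)(k_+^2-\mu k_-^2)\ge0,\qquad k_+^2\ne\mu k_-^2. \tag{3}$$
They prove that the TSP is well posed for $f\in BC^{1,1}$. If also $f\in C^{2,\lambda}$, they prove that point-source data on a line segment determine $(f,\mu,k_-)$.

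An absorbing lower medium was treated in [NAC]. For $\mu=1$, well-posedness is known for rough inhomogeneous layers, including in three dimensions [CZ2, BR, LR]. The variational theory for sound-soft surfaces is in [CM, CE]. For periodic media, Bonnet-Bendhia and Starling [BS] gave monotonicity criteria for uniqueness and examples of guided waves. Earlier two-dimensional inverse results are due to Hu [Hu], for sound-soft surfaces and rough layers, and to Lu and Zhang [LZ], for $C^2$ interfaces with $\mu=1$ and a buried obstacle.

### 1.3 New results

Consider the condition
$$k_+\neq k_-\quad\text{and}\quad(\mu-1)(k_+^2-\mu k_-^2)\ge0. \tag{C}$$
It adds to (3) the case $\mu=k_+^2/k_-^2\ne1$, which is TM polarization at an interface between nonmagnetic dielectrics.

**Theorem 1.**

**(a)** Assume (C). For every $n\ge2$ and every bounded measurable $f$, the operator $A$ is invertible, and $\|A^{-1}\|\le C(H,\mu,k_\pm)$. With $k=\max k_\pm$ and $\gamma=(|k_+^2-k_-^2|/2)^{1/2}$,
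$$\|A^{-1}g\|_{L^2(S)}\le\frac{4H(4kH+3)\max(H,\gamma^{-1})}{\min(1,\mu)}\,\|g\|_{L^2(S)}. \tag{4}$$

**(b)** Assume (C) and $n=2$. For every bounded measurable $f$ and every $F\in Y_\infty$ there is exactly one $u\in X_\infty$ with $\mathcal A(u,v)=\langle F,v\rangle$ for all $v\in X_c$. It satisfies
$$\|\phi_iu\|_X\le C(H,\mu,k_\pm)\sum_j\langle i-j\rangle^{-3/2}\|\phi_jF\|_{X'}. \tag{5}$$
This covers plane-wave incidence. If $f\in BC^{1,\alpha}$, the TSP has a unique solution, which depends continuously on $(g_1,g_2)$.

**(c)** If (C) fails, there are $h,\kappa>0$ such that, for $f=h\cos(2\kappa x_1)$, the homogeneous TSP has a nonzero bounded solution. For this $f$ the operator $A$ is not invertible in any dimension.

For the inverse problem we use the outgoing solution operator $R$ in either of two situations.

**(I)** Condition (C) holds and $n\ge2$. For compactly supported $g\in L^2$, $Rg$ is the extension (1) of $A^{-1}g$, with $H$ large. By uniqueness it does not depend on $H$.

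**(II)** The parameters are arbitrary, $n\in\{2,3\}$, and the limiting absorption principle holds: the operators $\langle x\rangle^{-7/4}(L-i\varepsilon b)^{-1}\langle x\rangle^{-7/4}$ converge in norm on $L^2(\mathbb R^n)$ as $\varepsilon\downarrow0$. Then $R=\lim(L-i\varepsilon b)^{-1}$.

For every $f,\mu,k_\pm$ and $n\in\{2,3\}$, situation (II) holds for the wave numbers $\omega k_\pm$ at almost every frequency $\omega>0$ (§5.1).

Now let $f$ be upper semicontinuous, which means exactly that $D^+$ is open. For $y\in D^+$ choose $\chi\in C_c^\infty(D^+)$ equal to $1$ near $y$. The total field of a point source at $y$ is
$$G(\cdot,y)=\chi\Phi_{k_+}(\cdot,y)+Re_y,\qquad e_y=[\Delta,\chi]\Phi_{k_+}(\cdot,y)\in C_c^\infty(D^+). \tag{6}$$
The scattered field is $u^s=G-\Phi_{k_+}$. Under the assumptions of [WY] it is their scattered field, by the uniqueness in Theorem 1(b).

**Theorem 2.** Consider two media $(f_j,\mu_j,k_+,k_{j,-})$, $j=1,2$, both in situation (I) or both in situation (II). Assume that each $f_j$ is bounded and upper semicontinuous and that $(\mu_j,k_{j,-})\ne(1,k_+)$. Let $\Sigma_r,\Sigma_s$ be nonempty relatively open subsets of horizontal hyperplanes at heights greater than $\max_j\sup f_j$. If
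$$u_1^s(x,y)=u_2^s(x,y)\qquad(x\in\Sigma_r,\ y\in\Sigma_s),$$
then $\mu_1=\mu_2$, $k_{1,-}=k_{2,-}$, and $f_1=f_2$ almost everywhere (everywhere if both are continuous).

Nowhere differentiable graphs and graphs with jumps are allowed, and the patches may be disjoint. The excluded pair $(1,k_+)$ means that there is no interface.

To my knowledge the following are new: the TM endpoint, the necessity of (C), the removal of smoothness and dimension restrictions for $\mu\ne1$, and Theorem 2. I claim no novelty for the case $\mu=1$ of Theorem 1(a). The boundary integral formulation of [WY] is neither used nor extended here.

## 2. Proof of Theorem 1(a)

We use a Rellich identity as in [CM], and mollification of monotone coefficients as in [GPS, CS]. The proof in [WY] controls $u$ through an interface integral with the factor $k_+^2-\mu k_-^2$, which vanishes in the TM case. We discard all interface terms and use instead that $\beta_+$ and $\beta_-$ have no common zero.

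By (C), $a$ and $b$ are monotone in $t$ in opposite directions. The argument does not use the normalization $a_+=1$, so after a reflection in $t$ we may assume $\partial_ta\le0\le\partial_tb$. Put $a_0=\min a_\pm$.

In Steps 1 and 2, replace $a,b$ by their convolutions with a nonnegative mollifier of small support. This preserves their bounds, their monotonicity, and their values near $t=\pm H$. Unlabelled norms are those of $L^2(S)$.

**Step 1: the $L^2$ estimate.** Suppose $u\in X$ and $Au=g\in L^2(S)$. Interior regularity for the extension (1) gives $u\in H^2(S)$, and $\pm u_t=T_\pm u^\pm$ on $t=\pm H$. Put
$$P=\sum_\pm a_\pm\int\operatorname{Re}\beta_\pm\,|\hat u^\pm|^2,\qquad N=\sum_\pm a_\pm\int\operatorname{Im}\beta_\pm\,|\hat u^\pm|^2 .$$
Testing with $\bar u$ gives
$$P\le\|g\|\|u\|,\qquad \int_S(a|\nabla u|^2-b|u|^2)+N\le\|g\|\|u\|. \tag{7}$$
The function
$$E(t)=\int_{\mathbb R^{n-1}}\big(a|u_t|^2-a|\nabla' u|^2+b|u|^2\big)\,dx'$$
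is absolutely continuous. Using the equation and integrating by parts in $x'$,
$$E'(t)=\int\big(-a_t|\nabla u|^2+b_t|u|^2-2\operatorname{Re}(g\bar u_t)\big)\,dx'\ge-2\int|g||u_t|\,dx'.$$
By Plancherel's theorem,
$$E(H)=2a_+\int(\operatorname{Re}\beta_+)^2|\hat u^+|^2\le2kP.$$
Hence $E(t)\le2k\|g\|\|u\|+2\|g\|\|u_t\|$ for all $t$. Integrate over $(-H,H)$ and add both inequalities in (7):
$$2\int_Sa|u_t|^2+P+N\le(4kH+2)\|g\|\|u\|+4H\|g\|\|u_t\|.$$
Put $m=\|g\|/a_0$. Since $4Hm\|u_t\|\le\|u_t\|^2+4H^2m^2$, we get
$$Z:=\|u_t\|^2+\sum_\pm\int|\beta_\pm||\hat u^\pm|^2\le(4kH+2)m\|u\|+4H^2m^2. \tag{8}$$

For almost every $\xi$ and for either sign, the fundamental theorem of calculus gives
$$\int_{-H}^H|\hat u(\xi,t)|^2dt\le4H|\hat u^\pm(\xi)|^2+4H^2\int_{-H}^H|\hat u_t(\xi,t)|^2dt .$$
Also $|\beta_+|^2+|\beta_-|^2\ge|\beta_+^2-\beta_-^2|=2\gamma^2$. For each $\xi$ choose a sign with $|\beta_\pm(\xi)|\ge\gamma$, and integrate in $\xi$. This gives
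$$\|u\|^2\le\Lambda Z,\qquad\Lambda=4H\max(H,\gamma^{-1}).$$
Together with (8) and $2H\le\sqrt\Lambda$, we obtain
$$\|u\|\le\big(\Lambda(4kH+2)+2H\sqrt\Lambda\big)m\le\Lambda(4kH+3)m .$$
This is (4). By (7) we also have $\|u\|_X\le C\|g\|$.

**Step 2: general right-hand sides.** With $\lambda=1+\sup b$, the operator $A+\lambda$ is coercive. Given $u\in X$, let $u_0=(A+\lambda)^{-1}Au$. Then $\|u_0\|_X\le C\|Au\|_{X'}$ and $A(u-u_0)=\lambda u_0\in L^2$. Step 1 gives
$$\|u\|_X\le C(H,\mu,k_\pm)\|Au\|_{X'}. \tag{9}$$
So $A$ is injective with closed range. By symmetry the annihilator of its range is its kernel, so $A$ is invertible.

**Step 3: removing the mollification.** Write $A_\varepsilon$ for the mollified operators. Their coefficients converge boundedly almost everywhere, so $A_\varepsilon u\to Au$ in $X'$ for each $u\in X$. Thus (9) holds for $A$, which is therefore invertible. Finally $A_\varepsilon^{-1}-A^{-1}=A_\varepsilon^{-1}(A-A_\varepsilon)A^{-1}\to0$ strongly, so (4) holds for $A$. ∎

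## 3. Proof of Theorem 1(b)

We use the following operator-valued form of the theorem of Jaffard and Baskakov; see [KB, Corollary 4.5].

> Let $\mathcal K$ be a Hilbert space and $s>1$. If $M=(M_{ij})$ is invertible on $\ell^2(\mathbb Z;\mathcal K)$ and $\sup\langle i-j\rangle^s\|M_{ij}\|<\infty$, then $\sup\langle i-j\rangle^s\|(M^{-1})_{ij}\|<\infty$.

**Step 1: off-diagonal decay.** Away from $s=0$, the convolution kernel of $T_\pm$ is $ik_\pm H_1^{(1)}(k_\pm|s|)/(2|s|)$, which is $O(|s|^{-3/2})$ at infinity. The rest of $\mathcal A$ is local. Hence
$$|\mathcal A(\phi_ju,\phi_iv)|\le C\langle i-j\rangle^{-3/2}\|u\|_X\|v\|_X. \tag{10}$$
In particular, $\mathcal A(u,v)=\sum_{i,j}\mathcal A(\phi_j^2u,\phi_i^2v)$ defines a bounded extension to $X_\infty\times X_1$.

Define bounded operators $J:X\to\ell^2(\mathbb Z;X)$ and $K:\ell^2(\mathbb Z;X)\to X$ by $Ju=(\phi_ju)_j$ and $K(v_j)=\sum\phi_jv_j$. Then $KJ=I$, and $\Pi=I-JK$ is a banded projection onto $\ker K$. Define $M$ through the inner product of $\ell^2(\mathbb Z;X)$ by
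$$(Mv,w)=\mathcal A(Kv,\overline{Kw})+(\Pi v,\Pi w).$$
The map $v\mapsto(Kv,\Pi v)$ is an isomorphism onto $X\oplus\ker K$. So $M$ is invertible by part (a). By (10) and the quoted theorem,
$$\|(M^{-1})_{ij}\|\le C\langle i-j\rangle^{-3/2}.$$

For fixed $H,\mu,k_\pm$ this constant is uniform in $f$. Indeed, the bounds in (9) and (10) are uniform, so the theorem also applies to the orthogonal sum of the operators $M$ belonging to any sequence of profiles.

For $F\in X'$, the vector $v=JA^{-1}F$ satisfies $(Mv,w)=\sum_j\langle\phi_jF,\bar w_j\rangle$. The $j$th component of $Mv$ thus has norm $\|\phi_jF\|_{X'}$. This proves (5) for $u=A^{-1}F$.

**Step 2: existence and uniqueness.** For $F\in Y_\infty$ put $u=\sum_jA^{-1}(\phi_j^2F)$. By Step 1 the partial sums are bounded in $X_\infty$ and converge locally in $H^1$, and the limit satisfies (5). By (10) and dominated convergence, $u$ solves the equation.

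Suppose $u\in X_\infty$ solves the homogeneous equation. By density, $\mathcal A(u,v)=0$ for all $v\in X_1$. For $g\in L^2(S)$ with bounded support, Step 1 gives $v=A^{-1}g\in X_1$. By symmetry,
$$0=\mathcal A(u,v)=\sum_j\mathcal A(\phi_j^2u,v)=\int_Sgu .$$
Hence $u=0$.

**Step 3: the radiation condition.** Extend $u\in X_\infty$ by (2), with $h=H$ and $\varphi_\pm=u^\pm=\sum_j\phi_j^2u^\pm$. Near $x_1=i$ and at bounded heights, the terms with $|j-i|\ge4$ have $C^1$ norm $O(|j-i|^{-3/2})$. Each term is also given by (1). So the extension is uniformly locally $H^1$ on strips, with outward derivatives $\sum_jT_\pm(\phi_j^2u^\pm)$ on $t=\pm H$.

Consequently, if $F$ is supported in a strip smaller than $S$, the variational equation is equivalent to $Lu=F$ in $\mathbb R^2$ for this extension. In that case $u^\pm$ are bounded by interior regularity, and (2) gives polynomial growth in $t$.

For an incident plane wave $u^i$, choose a smooth $\zeta(t)$ equal to $0$ near $(-\infty,\sup f]$ and to $1$ near $[H,\infty)$. The total field is $\zeta u^i+u$, where $u$ is the solution for the bounded source $F=[\Delta,\zeta]u^i$.

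**Step 4: the TSP.** A solution of the homogeneous TSP belongs to $X_\infty$, so it vanishes by Steps 2 and 3.

For existence, regard $g_1,g_2$ as functions of $x_1$. Take $\eta\in C_c^\infty(-H,H)$ equal to $1$ near $[\inf f,\sup f]$, and put $\ell=g_1(x_1)\eta(t)$. Let $w\in X_\infty$ be the solution for
$$\langle F,v\rangle=\int_\Gamma g_2v\,ds-\int_{D^+}(\nabla\ell\cdot\nabla v-k_+^2\ell v).$$
Then $u=w+1_{D^+}\ell$ solves the TSP weakly. Since
$$\int_\Gamma g_2v\,ds=\int_{D^-}\partial_t\big(g_2\sqrt{1+f'^2}\,\eta v\big),$$
we have $F=q-\operatorname{div}p$, with $p,q$ bounded and $p$ uniformly Hölder on each side of $\Gamma$.

For such data, $H^1$ solutions are locally bounded [GT, Theorem 8.17]. They are also $C^{1,\alpha'}$ up to each side of a $C^{1,\alpha}$ interface, for some $\alpha'>0$, with local estimates in terms of the solution and the data [LV, Theorem 1.1]. These estimates are uniform along $\Gamma$. They give the required regularity and, with (5), continuous dependence in the $C^1$ norm on each side within any strip. ∎

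## 4. Proof of Theorem 1(c)

If $k_+=k_-$ and $\mu=1$, take $u=e^{ik_+x_1}$ and any sinusoid. In every other case where (C) fails, $(\mu-1)(k_+^2-\mu k_-^2)<0$. We can then label the two materials $1,2$ so that
$$a_1<a_2,\qquad b_1<b_2,\qquad b_j=a_jk_j^2 .$$
We construct a guided wave variationally, in the spirit of [BS].

**Step 1: a negative cross-section.** For $0\le\ell\le\pi/2$ put
$$p_\kappa(\ell)=\int_0^\ell(a_1\kappa^2\cos^2y-b_1\sin^2y)\,dy+\int_\ell^{\pi/2}(a_2\kappa^2\cos^2y-b_2\sin^2y)\,dy .$$
Then
$$p_\kappa(0)=\tfrac\pi4a_2(\kappa^2-k_2^2),\qquad p_\kappa'(0)=(a_1-a_2)\kappa^2<0,$$
$$p_\kappa(\tfrac\pi2)=\tfrac\pi4a_1(\kappa^2-k_1^2),\qquad p_\kappa'(\tfrac\pi2)=b_2-b_1>0 .$$
For $\kappa=\max(k_1,k_2)$, the function vanishes at one of the endpoints and is negative just inside it. By continuity we can fix $\kappa>\max(k_1,k_2)$ and an open interval $I\subset(0,\pi/2)$ on which $p_\kappa<0$.

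**Step 2: choosing the amplitude.** In $\Omega=(0,\pi/2)\times\mathbb R$, with coordinates $(y,s)$, take the interface $s=\sigma\cos2y$. Here $\sigma=1$ if material 1 is the lower one, and $\sigma=-1$ otherwise. At height $s=\sigma\cos2\ell$, material 1 occupies $0<y<\ell$.

Let $V$ be the space of real $v\in H^1(\Omega)$ vanishing on $y=0$. For $\tau>0$ define
$$q_\tau(v)=\int_\Omega(a\kappa^2v_y^2+\tau av_s^2-bv^2),\qquad \lambda(\tau)=\inf\Big\{q_\tau(v):v\in V,\ \int_{|s|<1}v^2=1\Big\}.$$
On each cross-section $\int v_y^2\,dy\ge\int v^2\,dy$. For $|s|>1$ the cross-section is homogeneous, and $\kappa>k_\pm$. Hence
$$q_\tau(v)\ge c\int_\Omega(v_y^2+v^2+\tau v_s^2)-C\int_{|s|<1}v^2, \tag{11}$$
with $c,C>0$ independent of $\tau$. The restriction $V\to L^2(\Omega\cap\{|s|<1\})$ is compact, so (11) shows that the infimum is finite and attained. As an infimum of affine functions, $\lambda$ is concave, hence continuous on $(0,\infty)$.

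Take $v=\theta(s)\sin y$, with $\theta\ne0$ smooth and compactly supported in $\{\sigma\cos2\ell:\ell\in I\}$. Step 1 gives $\lambda(\tau)<0$ for small $\tau$. On the other hand, every $v\in V$ satisfies
$$\int_{|s|<1}v^2\le2\|v\|_{L^2(\Omega)}\|v_s\|_{L^2(\Omega)}\le\tau^{-1/2}\int_\Omega(v^2+\tau v_s^2).$$
So $\lambda(\tau)\ge c\sqrt\tau-C$, which is positive for large $\tau$. Therefore $\lambda(\tau)=0$ for some $\tau>0$.

**Step 3: the guided wave.** For this $\tau$, a minimizer $v$ is a weak solution of
$$\kappa^2(av_y)_y+\tau(av_s)_s+bv=0,$$
with a Dirichlet condition at $y=0$ and a Neumann condition at $y=\pi/2$. The coefficients are even about both lines. Reflect $v$ oddly at $y=0$ and evenly at $y=\pi/2$ to get a $2\pi$-periodic solution.

With $h=\tau^{-1/2}$, the function $u(x_1,t)=v(\kappa x_1,t/h)$ solves $Lu=0$ for $f=\sigma h\cos2\kappa x_1$. A translation in $x_1$ removes the sign $\sigma$. By the regularity quoted in §3, $u$ is $C^1$ up to each side of the interface. It has finite energy per period, so
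$$u=\sum_{m\ge1\text{ odd}}c_m^\pm\sin(m\kappa x_1)\,e^{-(m^2\kappa^2-k_\pm^2)^{1/2}(|t|-h)},\qquad\pm t>h .$$
Each term satisfies (2) at height $H>h$, and the series converges absolutely there. So $u$ is a nonzero bounded solution of the homogeneous TSP. The same is true of $e^{ik_+x_1}$ in the first case, because $\beta_\pm(k_+)=0$ there.

**Step 4: $A$ is not invertible.** In both cases regard $u$ as a function on $\mathbb R^n$. Put $\theta_\varepsilon(x')=\varepsilon^{(n-1)/2}\theta(\varepsilon x')$, with $\theta$ a nonzero Schwartz function. By periodicity, $\|\theta_\varepsilon u\|_{L^2(S)}$ has a positive limit as $\varepsilon\to0$. For $w\in X$,
$$\mathcal A(\theta_\varepsilon u,w)=\int_Sa\nabla\theta_\varepsilon\cdot(u\nabla w-w\nabla u)+\sum_\pm a_\pm\big\langle\pm\theta_\varepsilon u_t(\cdot,\pm H)-T_\pm(\theta_\varepsilon u^\pm),w^\pm\big\rangle .$$
The first term is $O(\varepsilon)\|w\|_X$. For the second, expand $u^\pm$ in its absolutely convergent Fourier series and use
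$$|\beta_\pm(\xi+\eta)-\beta_\pm(\xi)|\le C(|\eta|^{1/2}+|\eta|).$$
This bounds it by $O(\varepsilon^{1/2})\|w\|_X$. Thus $A(\theta_\varepsilon u)\to0$, and $A$ has no bounded inverse. ∎

## 5. Proof of Theorem 2

### 5.1 The operator $R$

We first check that (II) holds at almost every frequency. This is a standard consequence of spectral theory. Let $\mathcal H=-b^{-1}\operatorname{div}a\nabla$, a nonnegative self-adjoint operator on $L^2(b\,dx)$. By Nash's inequality, $e^{-\mathcal H}$ maps $L^2$ boundedly into $L^\infty$ [D, §2.4]. For $n\le3$ we have $\langle x\rangle^{-7/4}\in L^2$, so $\langle x\rangle^{-7/4}1_{[0,N]}(\mathcal H)$ is Hilbert–Schmidt for every $N$.

For a Hilbert–Schmidt operator $K$, the operators $K(\mathcal H-\lambda-i\varepsilon)^{-1}K^*$ converge in norm for almost every $\lambda$ (Birman–Entina; see [Y, §6.1]). The spectral part above $N$ is analytic near each $\lambda<N$. At frequency $\omega$, the resolvent in (II) is $(\mathcal H-\omega^2(1+i\varepsilon))^{-1}b^{-1}$, so the claim follows.

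In both (I) and (II), $R$ maps $L^2_c$ continuously into $L^2_{\rm loc}$, takes values in $H^1_{\rm loc}$, and satisfies
$$LRg=g,\qquad\langle g,Rg'\rangle=\langle g',Rg\rangle. \tag{12}$$
Caccioppoli's inequality on concentric balls,
$$\|u\|_{H^1(B)}\le C\big(\|u\|_{L^2(2B)}+\|Lu\|_{H^{-1}(2B)}\big),$$
shows that $R:L^2_c\to H^1_{\rm loc}$ is continuous. By symmetry and duality, $R$ extends continuously to $H^{-1}_c\to L^2_{\rm loc}$. Applying the inequality again gives continuity $H^{-1}_c\to H^1_{\rm loc}$, and (12) persists.

For $v\in H^1_c$ we have $\langle g,RLv\rangle=\langle Lv,Rg\rangle=\langle g,v\rangle$. Hence
$$RLv=v\qquad(v\in H^1_c). \tag{13}$$
In particular (6) does not depend on $\chi$.

### 5.2 Propagating the data

From now on $a_j,b_j,L_j,R_j$ refer to medium $j$. Let $U_j$ be the largest open set on which $(a_j,b_j)=(1,k_+^2)$ almost everywhere, and let $K_j=\mathbb R^n\setminus U_j$. Since $D_j^+$ is open and the two materials differ:

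- $D_j^+\subset U_j$ and $|U_j\setminus D_j^+|=0$;
- every open ball that meets $K_j$ meets it in positive measure;
- $U_j$ is invariant under upward translations and contains a half-space.

It follows that $U_1$, $U_2$ and $U=U_1\cap U_2$ are connected.

**Lemma 3.** Under the hypotheses of Theorem 2,
$$\langle g,R_1g'\rangle=\langle g,R_2g'\rangle\qquad(g,g'\in C_c^\infty(U)). \tag{14}$$

*Proof.* Let $W$ be the Schwartz kernel of $R_1-R_2$ on $U\times U$. By (12) it is symmetric and solves the Helmholtz equation with wave number $k_+$ in each variable. The sum of these equations is elliptic, so $W$ is real analytic.

For $y\in U$ take $\chi$ in (6) supported in $U$. Since $e_y=\delta_y+(\Delta+k_+^2)(\chi\Phi_{k_+}(\cdot,y))$,
$$W(\cdot,y)=(R_1-R_2)e_y=u_1^s(\cdot,y)-u_2^s(\cdot,y)\quad\text{in }U .$$

*Claim.* If $w=(R_1-R_2)e_y$ vanishes on an open patch of $\{t=c\}$, where $c>\max_j\sup f_j$, then $w=0$ in $U$.

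By analyticity $w(\cdot,c)=0$, and it suffices to show that $w=0$ for $t>c$.

In situation (I), $\hat w$ solves $\hat w_{tt}+\beta_+^2\hat w=0$ for $t>\max_j\sup f_j$ and has the form (1) for large $t$. Hence $\hat w(\xi,t)=e^{i\beta_+(t-c)}\hat w(\xi,c)=0$.

In situation (II), $w$ is the limit in $\langle x\rangle^{7/4}L^2$ of the corresponding differences $w_\varepsilon\in H^1(\mathbb R^n)$ with absorption. For $t\ge c$ these satisfy
$$\hat w_\varepsilon(\xi,t)=e^{i\beta_\varepsilon(t-c)}\hat w_\varepsilon(\xi,c),\qquad\beta_\varepsilon^2=(1+i\varepsilon)k_+^2-|\xi|^2,\quad\operatorname{Im}\beta_\varepsilon>0 .$$
Interior estimates give $\hat w_\varepsilon(\cdot,t)\to\hat w(\cdot,t)$ in $H^{-7/4}$ for each $t\ge c$. Away from the sphere $|\xi|=k_+$, $\beta_\varepsilon\to\beta_+$ locally with all derivatives. So $\hat w(\cdot,t)$ is supported on that sphere. It has order at most two, and is therefore annihilated by $(k_+^2-|\xi|^2)^3$. The Helmholtz equation now gives $\partial_t^6w=0$ for $t>c$.

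If $w$ is not zero there, then
$$w=\sum_{j=1}^m(t-c)^jh_j(x'),\qquad m\ge1,\quad h_m\ne0,\quad(\Delta'+k_+^2)h_m=0 .$$
A nonzero entire Helmholtz solution satisfies $\int_{|x'|<r}|h_m|^2\ge c_1r$ for large $r$. This is immediate for $n=2$, and follows from the Fourier–Bessel expansion for $n=3$. By scaling and equivalence of norms on polynomials of degree at most $m$,
$$\int_{|x'|<r}\int_c^{c+r}|w|^2\,dt\,dx'\ge c_2r^{2m+1}\int_{|x'|<r}|h_m|^2\ge c_3r^4 .$$
But the left side is $O(r^{7/2})$, because $\langle x\rangle^{-7/4}w\in L^2$. This proves the claim.

Applying the claim on $\Sigma_r$ gives $W=0$ on $U\times\Sigma_s$. By symmetry, a second application on $\Sigma_s$ gives $W=0$ on $U\times U$. ∎

### 5.3 A local identification lemma

Singular solutions were used for inclusions by Isakov [I], and singularities of high order by Alessandrini [A]. Monotonicity methods also concentrate energy on measurable sets [HPS]. Here we keep the pole fixed and let its order tend to infinity. This identifies both coefficients without using any property of the boundary.

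**Lemma 4.** Suppose the two media agree almost everywhere on an open set $U$ and satisfy (14). Let $B$ be an open ball centred at a point of $U$, such that $E=B\setminus U$ has positive measure. Suppose $(a_j,b_j)=(\alpha_j,\alpha_j\kappa_j^2)$ almost everywhere on $E$, with positive constants $\alpha_j,\kappa_j$. Then $\alpha_1=\alpha_2$ and $\kappa_1=\kappa_2$.

*Proof.* Use polar coordinates $(r,\theta)$ about the centre, and write $B=B_{r_3}$. Choose $0<2r_0<r_1<r_2<r_3$ with $\overline{B_{2r_0}}\subset U$ and $|E\cap B_{r_1}|>0$. Fix $\chi\in C_c^\infty(\{r_0<r<r_3\})$ equal to $1$ near $\{2r_0\le r\le r_2\}$. Constants below are independent of the integer $m\to\infty$.

**Step 1: multipoles.** By the addition theorem, the average of the squares of a real orthonormal basis of spherical harmonics of degree $m$ is the constant $|\mathbb S^{n-1}|^{-1}$. So one basis element $\mathcal Y$ satisfies
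$$\int_{E\cap B_{r_1}}\mathcal Y(\theta)^2\,dx\ge\frac{|E\cap B_{r_1}|}{|\mathbb S^{n-1}|}. \tag{15}$$
Put $N=m+n-2$ and $\nu=m+n/2-1$. With $Y_\nu$ the Bessel function of the second kind, define
$$\psi_0=r^{-N}\mathcal Y,\qquad\psi_j=\rho_j(r)\mathcal Y,\qquad\rho_j(r)=-\frac{\pi(\kappa_j/2)^\nu}{\Gamma(\nu)}\,r^{1-n/2}Y_\nu(\kappa_jr)\quad(j=1,2).$$
Then $(\Delta+\kappa_j^2)\psi_j=0$ for $r>0$.

As $\nu\to\infty$ through integers or half-integers, $Y_\nu(z)=-\pi^{-1}\Gamma(\nu)(2/z)^\nu(1+o(1))$, locally uniformly for $z>0$ [CK, Chapters 2–3]. Using also $Y_\nu'=(\nu/z)Y_\nu-Y_{\nu+1}$, we get
$$\rho_j=r^{-N}(1+o(1)),\qquad\rho_j'=-Nr^{-N-1}(1+o(1)),$$
uniformly on $[r_0,r_3]$. On this annulus, for $i,j\in\{1,2\}$, it follows that
$$\psi_i\psi_j=(1+o(1))\psi_0^2,\qquad\nabla\psi_i\cdot\nabla\psi_j=(1+o(1))|\nabla\psi_0|^2,\qquad|\nabla\psi_0|\ge\frac Nr|\psi_0|. \tag{16}$$
Since $\|\nabla_\theta\mathcal Y\|_{L^2(\mathbb S^{n-1})}\le N$, we also have
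$$\|\psi_j\|_{H^1(\{r_2<r<r_3\})}\le C\delta,\qquad\delta=Nr_2^{-N}. \tag{17}$$

**Step 2: sources in $U$.** Let $v_j=\chi\psi_j$ and $L_j^0=-\alpha_j(\Delta+\kappa_j^2)$. Then $L_j^0v_j=d_j+e_j$, where $d_j\in C_c^\infty(B_{2r_0})$ and $e_j\in C_c^\infty(\{r_2<r<r_3\})$. Put $w_j=R_je_j$. By (17),
$$\|e_j\|_{L^2}+\|w_j\|_{H^1(B)}\le C\delta. \tag{18}$$
Define
$$F_j=L_jv_j-e_j=d_j+(L_j-L_j^0)v_j .$$
The coefficients of $L_j$ and $L_j^0$ agree on $E$. Hence $F_j=q_j-\operatorname{div}p_j$, where $p_j,q_j\in L^2$ vanish almost everywhere outside $U\cap B$. Since $C_c^\infty(U\cap B)$ is dense in $L^2(U\cap B)$, the functional $F_j$ is an $H^{-1}(\mathbb R^n)$-limit of elements of $C_c^\infty(U\cap B)$. By (14), continuity and symmetry,
$$\langle F_1,R_2F_2\rangle=\langle F_2,R_1F_1\rangle .$$
By (13), $R_jF_j=v_j-w_j$. Expanding both sides and using $L_jw_j=e_j$ gives
$$Q(v_1,v_2)=Q(v_1,w_2)+Q(w_1,v_2)+\langle e_2,w_1\rangle-\langle e_1,w_2\rangle, \tag{19}$$
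where
$$Q(v,w)=\int_E\big((\alpha_1-\alpha_2)\nabla v\cdot\nabla w-(\alpha_1\kappa_1^2-\alpha_2\kappa_2^2)vw\big).$$
The integral is over $E$ only, because the media agree on $U$.

**Step 3: comparing sizes.** Suppose $(\alpha_1,\kappa_1)\ne(\alpha_2,\kappa_2)$. Put
$$M=\begin{cases}\|\nabla\psi_0\|_{L^2(E\cap B_{r_2})},&\alpha_1\ne\alpha_2,\\ \|\psi_0\|_{L^2(E\cap B_{r_2})},&\alpha_1=\alpha_2.\end{cases}$$
In both cases (15) and (16) give $M\ge cr_1^{-N}$. Since $r_1<r_2$, we have $\delta=o(M)$.

On $E\cap B_{r_2}$ we have $v_j=\psi_j$. In the first case, the zeroth-order part of $Q(v_1,v_2)$ over this set is $O(M^2/N^2)$. In the second case $Q$ has no gradient term. So in both cases (16) and (17) give, for large $m$,
$$|Q(v_1,v_2)|\ge cM^2-C\delta^2,\qquad|Q(v_j,w)|\le CM\|w\|_{H^1(B)}.$$
Now (18) and (19) yield $cM^2\le CM\delta+C\delta^2$. This contradicts $\delta=o(M)$. ∎

### 5.4 Conclusion

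Suppose $K_1\cap U_2\ne\emptyset$. The connected set $U_2$ also meets $U_1$, so it contains a point $p\in\partial U_1\subset K_1$. Choose $z\in U_1$ close to $p$ and a ball $B$ centred at $z$ with $p\in B\subset U_2$. Then $z\in U$, and $B\setminus U=B\cap K_1$ has positive measure.

On this set the first medium has the constants $(\mu_1,k_{1,-})$ and the second has $(1,k_+)$. Lemmas 3 and 4 force these pairs to be equal, contrary to hypothesis. Hence $K_1\subset K_2$, and by symmetry $K_1=K_2$. Thus $D_1^+$ and $D_2^+$ differ by a null set, and Fubini's theorem gives $f_1=f_2$ almost everywhere.

Finally, apply Lemma 4 to any ball centred in $U$ that meets $K_1=K_2$. It gives $\mu_1=\mu_2$ and $k_{1,-}=k_{2,-}$. ∎
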